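\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ep}{\epsilon}
\newcommand{\te}{\theta}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\wh}{\widehat}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of stability and decay for the tropical climate model]
{A short proof of Sobolev stability and temporal decay\\ for the tropical climate model with small $H^1$ data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a recent theorem of In, Kim and Kim on the two-dimensional tropical climate model without thermal diffusion. If data in $H^s(\bR^2)$, $s\ge1$, are small in $H^1$, with a threshold independent of $s$, then the solution is global, unique and uniformly bounded in $H^s$, and its $\dot H^s$ norm is $o(t^{-s/2})$. The proof rests on two estimates. Hilbert's inequality bounds the gradient of the barotropic velocity in $L^2_tL^\infty_x$. One energy inequality, valid for a class of Fourier weights, then gives stability, higher regularity, continuity in time and decay, each through a choice of the weight. We use no commutator theorem, no induction on $s$ and no earlier well-posedness result.
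\end{abstract}

\maketitle

\section{Introduction and main results}\label{S1}

\subsection{Introduction}
The tropical climate model of Frierson--Majda--Pauluis \cite{FMP} couples a barotropic velocity $u$, a first baroclinic velocity $v$ and a temperature $\te$. We consider the version on $\bR^2$ in which both velocities are viscous and the temperature does not diffuse:
\begin{equation}\label{TCM}
\begin{cases}
u_t+(u\cdot\nabla)u+\nabla p-\Delta u=-\dv(v\otimes v),\\
v_t+(u\cdot\nabla)v+(v\cdot\nabla)u-\Delta v=\nabla\te,\\
\te_t+u\cdot\nabla\te=\dv v,\\
\dv u=0.
\end{cases}
\end{equation}

Li--Titi \cite{LT} constructed global strong solutions of \eqref{TCM} for $H^1$ data of any size, and proved uniqueness when $\te_0$ is bounded. Liu--Zhao later removed this restriction by a Lagrangian argument; see \cite[Section~1.1]{IKK}. Local well-posedness in $H^s$, $s>1$, is due to Ma--Jiang--Wan \cite{MJW}.

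These results do not give bounds that are uniform in time. For such bounds under smallness assumptions in $H^s$, $s>1$, see Ye--Zhu \cite{YZ} and In--Kim--Kim \cite{IKK0}. Recently In--Kim--Kim \cite{IKK} showed that smallness in $H^1$ alone yields uniform bounds and sharp decay in every $H^s$, $s\ge1$. We refer to their paper for a survey of related work. Our purpose is to give a simpler proof of their theorem.

\subsection{Main theorem}
Throughout, we write
\[
U=(u,v,\te),\qquad z=(u,v),\qquad \Lambda=(-\Delta)^{1/2}.
\]

\begin{theorem}[{\cite[Theorem 1]{IKK}}]\label{Thm1}
There is an absolute constant $\ep_0>0$ with the following property. Let $s\ge1$, and let $U_0\in H^s(\bR^2)$ satisfy $\dv u_0=0$ and $\|U_0\|_{H^1}<\ep_0$.
\begin{enumerate}[label=(\roman*)]
\item System \eqref{TCM} has exactly one solution $U\in C([0,\infty);H^s)$ with $U(0)=U_0$, and
\begin{equation}\label{stab}
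\sup_{t\ge0}\|U(t)\|_{H^s}+\Big(\int_0^\infty\|\nabla z\|_{H^s}^2+\|\nabla\te\|_{H^{s-1}}^2\ud t\Big)^{1/2}\le C\|U_0\|_{H^s}.
\end{equation}
\item For all $t\ge0$,
\begin{equation}\label{decay}
(1+t)^{s/2}\Big(\|\Lambda^sU(t)\|_{L^2}^2+\int_t^\infty\|\Lambda^{s+1}z\|_{L^2}^2\ud\tau\Big)^{1/2}\le\cM_s(t),
\end{equation}
where $\cM_s$ is non-increasing, $\cM_s(0)\le C\|U_0\|_{H^s}$, and $\cM_s(t)\to0$ as $t\to\infty$.
\end{enumerate}
The constants $C$ depend on $s$ only.
\end{theorem}

\begin{remark}
The proof gives uniqueness in the larger class $L^\infty_{\rm loc}([0,\infty);H^1)$, and the formula \eqref{Ms} for $\cM_s$.
\end{remark}

For completeness we also prove the accompanying sharpness statement.

\begin{theorem}[{\cite[Theorem 2]{IKK}}]\label{Thm2}
Let $0<\ep<\ep_0$, and let $h:[1,\infty)\to(0,\infty)$ tend to $0$ at infinity. There is a radial $\te_0\in\bigcap_{k\ge1}H^k$ with $0<\|\te_0\|_{H^1}<\ep$ such that the solution with data $(0,0,\te_0)$ has $u\equiv0$ and
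\[
\limsup_{t\to\infty}\frac{(1+t)^{s/2}}{h(t)}\|\Lambda^sU(t)\|_{L^2}=\infty\qquad\text{for every }s\ge1.
\]
\end{theorem}

The obstacle in Theorem~\ref{Thm1} is the transport term $u\cdot\nabla\te$. Its contribution to the $H^1$ energy involves $\|\nabla u\|_{L^\infty}$, which the dissipation just fails to control. The proof in \cite{IKK} starts from the well-posedness theorems quoted above. It bounds $\nabla u$ in $L^p_tL^\infty_x$, $1<p<2$, by Duhamel's formula, weighted interpolation and the Hardy--Littlewood--Sobolev inequality. Decay for $s=1$ comes from a minimum-selection argument, and is used to obtain bounds on dyadic time intervals. For $s>1$ these bounds are combined with two further energy estimates based on commutator inequalities, a second minimum selection, an iteration in time and an induction on $s$.

We replace this scheme by two lemmas. The first treats the exponent $p=2$, where the estimate is easiest: the square of $\int|\xi||\wh u|\ud\xi$ is a double integral, and integration in time turns it into Hilbert's bilinear form. The second is the inequality
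\[
E_m'+\tfrac14D_m\le C g\,E_m,\qquad E_m=\|mU\|_{L^2}^2-\jp{mv,\nabla(1-\Delta)^{-1}m\te},
\]
in which $m$ is a Fourier weight, $D_m$ is the associated dissipation, and $g$ does not depend on $m$. The cross term has order $-1$, so $E_m$ is equivalent to $\|mU\|_{L^2}^2$ with no lower-order norm added. This is why the top-order decay needs no induction. The weight $\jp\xi$ and the first lemma give $\int_0^\infty g\le1$, and smallness is never used again. The weight $\jp\xi^s$ then gives \eqref{stab}, the weights $\jp\xi^s\min\{1,|\xi|/k\}$ give continuity in time, and the weight $|\xi|^s$ gives \eqref{decay}.

Several ingredients are known. The norm $\int|\xi||\wh u|\ud\xi$ is the one estimated in \cite{IKK}. Bounds in $L^2_tL^\infty_x$ for two-dimensional Navier--Stokes flows were proved with Besov spaces by Chemin--Gallagher \cite{CG} and Ars\'enio--Gallagher \cite{AG}. Lemma~\ref{L1} is an elementary analogue with one more derivative, and \cite[Section~2]{AG} also uses damping to make an $L^2_t$ bound sufficient. Our cross term is a compensating function as in Umeda--Kawashima--Shizuta \cite{UKS}; for $m=\jp\xi$ it reduces to the term $\int v\cdot\nabla\te$ used in \cite{YZ,IKK0,IKK}. The use of general weights is in the spirit of Tao's frequency envelopes \cite{Tao}, and the last step of the decay proof is Schonbek's Fourier splitting \cite{Sch}. The proof of Theorem~\ref{Thm2} is that of \cite{IKK} in condensed form.

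\subsection{Outline of the paper}
Section~\ref{S2} contains the two lemmas and the $H^1$ stability estimate. Section~\ref{S3} deduces Theorem~\ref{Thm1}, and Section~\ref{S4} proves Theorem~\ref{Thm2}. Existence and uniqueness are proved in Appendix~\ref{App}.

\section{The special case: $s=1$}\label{S2}
We use the following notation.
\begin{itemize}
\item $\|\cdot\|$ and $\jp{\cdot,\cdot}$ are the norm and inner product of $L^2(\bR^2)$. The unknowns are real valued.
\item $\wh f$ is the unitary Fourier transform, $\jp\xi=(1+|\xi|^2)^{1/2}$, and $\|f\|_{H^s}=\|\jp\xi^s\wh f\|$. For a function $m$ of $\xi$ and a function $f$ of $x$, we define $mf$ by $\wh{mf}=m\wh f$.
\item $\bP$ is the Leray projection, and $J_n$ is the multiplier $\mathbf 1_{\{|\xi|\le n\}}$.
\item $A\lesssim B$ means $A\le CB$. Constants are absolute, except that they may depend on $s$ in statements involving $s$.
\end{itemize}

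We eliminate the pressure and treat \eqref{TCM} together with its Friedrichs approximations:
\begin{equation}\label{sys}
\partial_tU=(\Delta u,\ \Delta v+\nabla\te,\ \dv v)+JN(U),\qquad \dv u=0,\qquad JU=U.
\end{equation}
Here $J$ is either the identity or some $J_n$, and $N(U)$ has components
\[
N_u=-\bP\dv(u\otimes u+v\otimes v),\qquad N_v=-(u\cdot\nabla)v-(v\cdot\nabla)u,\qquad N_\te=-u\cdot\nabla\te.
\]
A \emph{strong solution} on $[0,T)$, $T\le\infty$, is a solution of \eqref{sys} with $U\in L^\infty(0,t;H^1)$ and $z\in L^2(0,t;H^2)$ for every $t<T$. Since $\|N(U)\|\lesssim\|z\|_{L^\infty}\|\nabla U\|$, it satisfies $\partial_tU\in L^2(0,t;L^2)$. In particular $U\in C([0,T);L^2)$. For a strong solution we set
\begin{equation}\label{g}
\beta(t)=\int_{\bR^2}|\xi||\wh u(t,\xi)|\ud\xi,\qquad g=\beta^2+(1+\|U\|^2)\|\nabla U\|^2.
\end{equation}
The goal of this section is the following estimate.

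\begin{proposition}\label{P1}
There is an absolute constant $\ep_0\in(0,1]$ such that every strong solution on $[0,T)$ with $\|U(0)\|_{H^1}<\ep_0$ satisfies $\int_0^Tg\ud t\le1$ and
\begin{equation}\label{H1}
\|U(t)\|_{H^1}^2+\int_0^t\|\nabla z\|_{H^1}^2+\|\nabla\te\|^2\ud\tau\lesssim\|U(0)\|_{H^1}^2\qquad(0\le t<T).
\end{equation}
\end{proposition}

We first estimate $\beta$.

\begin{lemma}\label{L1}
Every strong solution satisfies, for $t<T$,
\[
\int_0^t\beta^2\ud\tau\lesssim\|\nabla u(0)\|^2+\int_0^t\|z\|_{H^1}\|\nabla z\|_{H^1}^2\ud\tau.
\]
In particular, $g$ is integrable on $[0,t]$.
\end{lemma}

\begin{proof}
For $F_1,F_2\ge0$ we have Hilbert's inequality
\begin{equation}\label{Hilbert}
\iint\frac{F_1(\xi)F_2(\eta)}{|\xi|^2+|\eta|^2}\ud\xi\ud\eta\le\pi^2\|F_1\|\|F_2\|.
\end{equation}
Indeed, write the numerator as $F_1(\xi)(|\xi|/|\eta|)^{1/2}\cdot F_2(\eta)(|\eta|/|\xi|)^{1/2}$, apply the Cauchy--Schwarz inequality, and use $\int_{\bR^2}\frac{|\xi|\ud\eta}{|\eta|(|\xi|^2+|\eta|^2)}=\pi^2$.

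Put $f=|\xi||\wh u|$ and $F=|\xi||\wh N_u|$. For almost every $\xi$, the function $f(\cdot,\xi)$ is absolutely continuous and $\partial_tf+|\xi|^2f\le F$. Hence
\[
\partial_t\big[f(\xi)f(\eta)\big]+(|\xi|^2+|\eta|^2)f(\xi)f(\eta)\le F(\xi)f(\eta)+f(\xi)F(\eta).
\]
Integrate over $[0,t]$ and discard the nonnegative term at time $t$. Then divide by $|\xi|^2+|\eta|^2$ and integrate in $\xi$ and $\eta$. By \eqref{Hilbert},
\[
\int_0^t\beta^2\ud\tau\le\pi^2\|\nabla u(0)\|^2+2\pi^2\int_0^t\|F\|\|\nabla u\|\ud\tau.
\]
Finally $F\lesssim|\wh z|*(|\xi|^2|\wh z|)$ and $\|\wh z\|_{L^1}\lesssim\|z\|+\|\Delta z\|$, so that
\[
\|F\|\|\nabla u\|\lesssim(\|z\|+\|\Delta z\|)\|\Delta z\|\|\nabla z\|\lesssim\|z\|_{H^1}\|\nabla z\|_{H^1}^2.\qedhere
\]
\end{proof}

We turn to the energy inequality. A \emph{weight of order $s$} is a positive radial function $m$ on $\bR^2\setminus\{0\}$ such that $m$ is non-decreasing in $|\xi|$ and $m/|\xi|^s$ is non-increasing in $|\xi|$. The functions
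\[
|\xi|,\qquad\jp\xi,\qquad\rho(\xi):=|\xi|/\jp\xi
\]
are weights of order $1$. Orders add under products. If $m$ has order $s$, then so does $\min\{m,k\}$ for each $k>0$, and
\begin{equation}\label{doubling}
m(\eta+\zeta)\le2^s\max\{m(\eta),m(\zeta)\}.
\end{equation}
With $R=\nabla(1-\Delta)^{-1}$, define
\[
E_m=\|mU\|^2-\jp{mv,Rm\te},\qquad D_m=\|\nabla mz\|^2+\|\rho m\te\|^2.
\]
The symbol of $R$ has modulus $\rho^2/|\xi|\le\frac12$, and $\rho\le\min\{1,|\xi|\}$. Therefore
\begin{equation}\label{equiv}
\tfrac34\|mU\|^2\le E_m\le\tfrac54\|mU\|^2,\qquad\|\rho mU\|^2\le D_m.
\end{equation}

We need one product estimate. For $F_1,F_2,F_3\ge0$,
\begin{equation}\label{tri}
\int(F_1*F_2)F_3\ud\xi\lesssim\big\||\xi|^{1/2}F_1\big\|\,\big\||\xi|^{1/2}F_2\big\|\,\|F_3\|,
\end{equation}
and $F_2,F_3$ may be interchanged on the right. By Plancherel's theorem, this is H\"older's inequality with exponents $4,4,2$ combined with the embedding $\dot H^{1/2}(\bR^2)\subset L^4$.

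\begin{lemma}\label{L2}
Let $U$ be a strong solution and let $m$ be a weight of order $s\ge1$. If $m$ is bounded, then almost everywhere in time
\begin{equation}\label{key}
E_m'+\tfrac14D_m\le C_s\,g\,E_m,
\end{equation}
where $C_s$ depends on $s$ only. Whether or not $m$ is bounded,
\begin{equation}\label{keyint}
\|mU(t)\|^2+\int_r^tD_m\ud\tau\le5\exp\Big(C_s\int_r^tg\ud\tau\Big)\|mU(r)\|^2\qquad(0\le r\le t<T).
\end{equation}
\end{lemma}

\begin{proof}
To obtain \eqref{keyint}, apply \eqref{key} to $\min\{m,k\}$, use Gr\"onwall's inequality and \eqref{equiv}, and let $k\to\infty$ by monotone convergence. So we may assume that $m$ is bounded. Then $E_m$ is absolutely continuous, and we compute $E_m'$ from \eqref{sys}. The projection $J$ drops out because $JU=U$.

\medskip\noindent\emph{Step 1) Linear terms.}
These contribute
\[
-2\|\nabla mz\|^2-\|\rho m\te\|^2-\jp{\Delta mv,Rm\te}-\jp{mv,Rm\dv v}.
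\]
The third term is at most $\|\nabla mv\|\|\rho m\te\|$ and the fourth is at most $\|\nabla mv\|^2$. Hence
\[
E_m'+\tfrac12D_m\le\cI_1+\cI_2,
\]
where
\begin{align*}
\cI_1&=2\jp{mN_u,mu}+\jp{mN_v,m(2v-R\te)}-\jp{mRN_\te,mv},\\
\cI_2&=-2\jp{u\cdot\nabla\te,m^2\te}.
\end{align*}
Below we use the function
\[
q=|\xi|m|\wh z|+\rho m|\wh\te|,\qquad\text{for which}\qquad\|q\|^2\le2D_m\quad\text{and}\quad\rho m|\wh U|\le q.
\]

\medskip\noindent\emph{Step 2) The term $\cI_1$.}
We have $|\wh N_u|+|\wh N_v|\lesssim|\wh z|*(|\xi||\wh z|)$. Since $N_\te=-\dv(u\te)$, we also have $|\wh{RN_\te}|\lesssim\rho\cdot(|\wh u|*|\wh\te|)$. Applying \eqref{doubling} to $m$ and to $\rho m$, we move the weights onto the factor with the larger frequency and get
\[
m\big(|\wh N_u|+|\wh N_v|+|\wh{RN_\te}|\big)\lesssim|\wh U|*q.
\]
The function $w=(z,R\te)$ satisfies $\|mw\|^2\lesssim E_m$ and $\|\nabla mw\|^2\le D_m$. Thus \eqref{tri} and interpolation give
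\[
|\cI_1|\lesssim\int(|\wh U|*q)\,m|\wh w|\ud\xi\lesssim\|\Lambda^{1/2}U\|\,\|q\|\,\|\Lambda^{1/2}mw\|
\lesssim\big(\|U\|\|\nabla U\|\big)^{1/2}E_m^{1/4}D_m^{3/4}.
\]

\medskip\noindent\emph{Step 3) The term $\cI_2$.}
Write $\zeta=\xi-\eta$. Since $\dv u=0$,
\begin{align*}
\cI_2&=\jp{u\cdot\nabla m^2\te,\te}-\jp{u\cdot\nabla\te,m^2\te}\\
&=\frac1{2\pi}\iint\big(m(\eta)^2-m(\xi)^2\big)\,i\eta\cdot\wh u(\zeta)\,\wh\te(\eta)\,\overline{\wh\te(\xi)}\ud\xi\ud\eta.
\end{align*}
As $\eta\cdot\wh u(\zeta)=\xi\cdot\wh u(\zeta)$ and $u$ is real, the modulus of the integrand is symmetric in $\xi$ and $\eta$. So it suffices to estimate it where $a:=|\eta|/|\xi|\le1$. There $a^sm(\xi)\le m(\eta)\le m(\xi)$, whence
\[
0\le\big(m(\xi)^2-m(\eta)^2\big)|\eta|\le2s\,m(\xi)^2(1-a)|\eta|\le2s\,m(\xi)^2\min\{|\eta|,|\zeta|\}.
\]
By \eqref{doubling}, the integrand is then bounded by a constant times $m(\xi)|\wh\te(\xi)|\,X$, where
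\[
X=\max\{m(\eta),m(\zeta)\}\min\{|\eta|,|\zeta|\}\,|\wh u(\zeta)||\wh\te(\eta)|.
\]
If $|\eta|\le|\zeta|$, we use $m|\wh u|\le q/|\xi|$ at the point $\zeta$ and find
\[
X\le|\eta|^{1/2}|\wh\te(\eta)|\cdot|\zeta|^{-1/2}q(\zeta).
\]
If $|\zeta|\le|\eta|$, we use $m|\wh\te|\le q/\rho\le q+q/|\xi|$ at the point $\eta$ and find
\[
X\le|\zeta||\wh u(\zeta)|\cdot q(\eta)+|\zeta|^{1/2}|\wh u(\zeta)|\cdot|\eta|^{-1/2}q(\eta).
\]
Young's convolution inequality and \eqref{tri} now yield
\begin{align*}
|\cI_2|&\lesssim\int\Big[(|\xi||\wh u|)*q+\big(|\xi|^{1/2}|\wh U|\big)*\big(|\xi|^{-1/2}q\big)\Big]m|\wh\te|\ud\xi\\
&\lesssim(\beta+\|\nabla U\|)\,D_m^{1/2}E_m^{1/2}.
\end{align*}

By Steps 2 and 3 and Young's inequality, $|\cI_1|+|\cI_2|\le\frac14D_m+C_s\,gE_m$. This proves \eqref{key}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P1}]
Let $\ep=\|U(0)\|_{H^1}\le1$ and $G(t)=\int_0^tg\ud\tau$. By Lemma~\ref{L1}, $G$ is finite and continuous on $[0,T)$. Suppose that $G(t)\le1$. Then \eqref{keyint} with $m=\jp\xi$ and $r=0$ gives \eqref{H1} on $[0,t]$, since $D_m=\|\nabla z\|_{H^1}^2+\|\nabla\te\|^2$ for this weight. Inserting \eqref{H1} into Lemma~\ref{L1} and \eqref{g}, we obtain $G(t)\le C_*\ep^2$ with $C_*$ absolute. Choose $\ep_0\le1$ with $C_*\ep_0^2\le\frac12$. If $\ep<\ep_0$, then $G$ never takes the value $1$. As $G(0)=0$, it follows that $G<1$ on $[0,T)$, and \eqref{H1} holds there.
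\end{proof}

\section{Higher regularity and temporal decay: $s\ge1$}\label{S3}
Fix $\ep_0$ as in Proposition~\ref{P1}. The next lemma is proved in Appendix~\ref{App}.

\begin{lemma}\label{L3}
Let $U_0\in H^1$ with $\dv u_0=0$.
\begin{enumerate}[label=(\roman*)]
\item If $\|U_0\|_{H^1}<\ep_0$, then \eqref{TCM} has a strong solution on $[0,\infty)$ with $U(0)=U_0$.
\item For each $T>0$, \eqref{TCM} has at most one solution in $L^\infty(0,T;H^1)$ with $U(0)=U_0$.
\end{enumerate}
\end{lemma}

\subsection{Proof of main theorem}
\begin{proof}[Proof of Theorem~\ref{Thm1}]
Let $U$ be the solution given by Lemma~\ref{L3}. Proposition~\ref{P1} gives $\int_0^\infty g\ud t\le1$. So the exponential in \eqref{keyint} is bounded by a constant depending only on the order of the weight.

\medskip\noindent\emph{(i) \textbf{Stability.}}
For $m=\jp\xi^s$ we have $D_m=\|\nabla z\|_{H^s}^2+\|\nabla\te\|_{H^{s-1}}^2$, and \eqref{keyint} with $r=0$ gives \eqref{stab}. The weights $m_k=\jp\xi^s\min\{1,|\xi|/k\}$ all have order $s+1$. By \eqref{keyint} and dominated convergence,
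\[
\sup_{t\ge0}\|U(t)-J_kU(t)\|_{H^s}\le\sup_{t\ge0}\|m_kU(t)\|\lesssim\|m_kU_0\|\longrightarrow0\qquad(k\to\infty).
\]
Each $J_kU$ is continuous in $H^s$, because $U$ is continuous in $L^2$. Hence $U\in C([0,\infty);H^s)$. Uniqueness is Lemma~\ref{L3}(ii).

\medskip\noindent\emph{(ii) \textbf{Temporal decay.}}
Let $m=\min\{|\xi|^s,k\}$, $K=10(s+1)$ and $\lambda=K/(K+t)\le1$. Then
\[
\lambda m^2\le2\rho^2m^2+\lambda^s|\xi|^2.
\]
Indeed, $\lambda\le2\rho^2$ if $|\xi|^2\ge\lambda$, while $m^2\le\lambda^{s-1}|\xi|^2$ if $|\xi|^2\le\lambda$. With \eqref{equiv} this gives
\[
\frac{s+1}{K+t}E_m\le\frac\lambda8\|mU\|^2\le\frac14D_m+\lambda^s\|\nabla U\|^2.
\]
Therefore, by \eqref{key},
\[
\big((K+t)^{s+1}E_m\big)'\le C_s\,g\,(K+t)^{s+1}E_m+K^s(K+t)\|\nabla U\|^2.
\]
We apply Gr\"onwall's inequality and let $k\to\infty$:
\[
(1+t)^{s+1}\|\Lambda^sU(t)\|^2\lesssim\|\Lambda^sU_0\|^2+\int_0^t(1+\tau)\|\nabla U(\tau)\|^2\ud\tau.
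\]
Moreover, \eqref{keyint} with the weight $|\xi|^s$, started at time $t$, gives
\[
\int_t^\infty\|\Lambda^{s+1}z\|^2\ud\tau\lesssim\|\Lambda^sU(t)\|^2.
\]
Thus \eqref{decay} holds with
\begin{equation}\label{Ms}
\cM_s(t)^2=C\bigg(\frac{\|\Lambda^sU_0\|^2}{1+t}+\int_0^\infty\min\Big\{1,\frac{1+\tau}{1+t}\Big\}\|\nabla U(\tau)\|^2\ud\tau\bigg),
\end{equation}
where $C$ depends on $s$ only. This function is non-increasing. Since $\int_0^\infty\|\nabla U\|^2\ud\tau\lesssim\|U_0\|_{H^1}^2$ by \eqref{H1}, we have $\cM_s(0)\lesssim\|U_0\|_{H^s}$, and $\cM_s(t)\to0$ by dominated convergence.
\end{proof}

\section{Sharpness of temporal decay}\label{S4}
As observed in \cite{IKK}, the system is linear for radial temperature data and vanishing initial velocities.

\begin{proof}[Proof of Theorem~\ref{Thm2}]
Choose times with $t_1\ge4$, $t_{n+1}\ge4t_n$ and $h(t_n)\le4^{-n}$. The annuli $A_n=\{1<t_n|\xi|^2<4\}$ are disjoint and lie in the unit disc. Define
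\[
\wh\te_0=\ep\sum_{n\ge1}2^{-n}|A_n|^{-1/2}\mathbf 1_{A_n}.
\]
Then $\te_0$ is real and radial, it belongs to every $H^k$, and $0<\|\te_0\|_{H^1}^2\le\frac23\ep^2$.

Solve the linear system $\phi_t=\Delta\phi+\te$, $\te_t=\Delta\phi$ with data $(\phi,\te)=(0,\te_0)$. Its solution is radial, with Fourier support in the unit disc. Put $v=\nabla\phi$. Then $\dv(v\otimes v)=\frac12\nabla|\nabla\phi|^2+\Delta\phi\,\nabla\phi$ is curl-free, because $\phi$ is radial. So $U=(0,v,\te)$ solves \eqref{TCM}, and by uniqueness it is the solution of Theorem~\ref{Thm1}. Since
\[
\partial_t|\wh U|^2=-2|\xi|^2|\wh v|^2\ge-2|\xi|^2|\wh U|^2,
\]
we have $|\wh U(t,\xi)|\ge e^{-t|\xi|^2}|\wh\te_0(\xi)|$. Integrating over $A_n$, we conclude that for every $s\ge1$,
\[
\frac{t_n^{s/2}}{h(t_n)}\|\Lambda^sU(t_n)\|\ge4^n\cdot e^{-4}\ep\,2^{-n}\longrightarrow\infty.\qedhere
\]
\end{proof}

\appendix
\section{Existence and uniqueness}\label{App}

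\begin{proof}[Proof of Lemma~\ref{L3}]
\emph{(i) \textbf{Existence.}}
For $J=J_n$, system \eqref{sys} is an ordinary differential equation in the Hilbert space $\{U\in L^2:J_nU=U,\ \dv u=0\}$, and its right-hand side is a continuous quadratic polynomial. The maximal solution $U_n$ with data $J_nU_0$ is a strong solution. It obeys \eqref{H1}, and so it is global.

By \eqref{H1}, for each $t>0$ the sequence $U_n$ is bounded in $L^\infty(0,t;H^1)$, $z_n$ is bounded in $L^2(0,t;H^2)$, and hence $\partial_tU_n$ is bounded in $L^2(0,t;L^2)$. By the Rellich and Arzel\`a--Ascoli theorems, a subsequence converges to some $U$ in $C([0,t];L^2_{\rm loc})$ for every $t$, and the limit inherits these bounds. Each product of a component of $z_n$ with a component of $\nabla U_n$ then converges in the sense of distributions. Being bounded in $L^2(0,t;L^2)$, it converges weakly there. Since $\bP$ is bounded on $L^2$ and $J_n\to I$ strongly, $U$ is a strong solution of \eqref{TCM} with data $U_0$.

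\medskip\noindent\emph{(ii) \textbf{Uniqueness.}}
Let $U,\widetilde U\in L^\infty(0,T;H^1)$ be solutions with the same data, and let $\delta U=U-\widetilde U$. Constants may now depend on the norms of $U$ and $\widetilde U$ in this space. The equations give $\partial_t\delta U\in L^\infty(0,T;H^{-1})$, which justifies the $L^2$ energy estimate. Using $\jp{u\cdot\nabla\delta\te,\delta\te}=0$ and Ladyzhenskaya's inequality, we get
\begin{equation}\label{diff}
\begin{aligned}
\tfrac12\big(\|\delta U\|^2\big)'+\|\nabla\delta z\|^2
&\le C\|z\|_{L^4}\|\nabla\delta z\|\|\delta z\|_{L^4}+C\|\nabla\widetilde z\|\|\delta z\|_{L^4}^2+\|\delta u\|_{L^\infty}\|\nabla\widetilde\te\|\|\delta\te\|\\
&\le\tfrac12\|\nabla\delta z\|^2+C\|\delta z\|^2+C\|\delta u\|_{L^\infty}\|\delta\te\|.
\end{aligned}
\end{equation}
It remains to control $\|\delta u\|_{L^\infty}$. We have $(\partial_t-\Delta)\delta u=-\bP\dv B$ and $\delta u(0)=0$, where
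\[
B=u\otimes u+v\otimes v-\widetilde u\otimes\widetilde u-\widetilde v\otimes\widetilde v.
\]
The product law $H^1\cdot H^1\subset H^{1/2}$, which follows from \eqref{tri} and $|\eta+\zeta|^{1/2}\le|\eta|^{1/2}+|\zeta|^{1/2}$, gives $\|B\|_{H^{1/2}}\le C\|\delta z\|_{H^1}$. The heat equation gives $\|\nabla\delta u\|_{L^2(0,t;H^{1/2})}\le\|B\|_{L^2(0,t;H^{1/2})}$, by Young's inequality in time at each frequency. Since $H^{3/2}\subset L^\infty$,
\[
\int_0^t\|\delta u\|_{L^\infty}^2\ud\tau\le C\int_0^t\|\delta z\|^2+\|\nabla\delta z\|^2\ud\tau.
\]
We integrate \eqref{diff} and absorb its last term by this bound and Young's inequality. The result is $\|\delta U(t)\|^2\le C\int_0^t\|\delta U\|^2\ud\tau$, and hence $\delta U=0$.
\end{proof}

\end{document}
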